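\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Partial normalizations of\\ free arrangements and complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granger, Mond and Schulze showed that the Jacobian matrix of the basic invariants of a Coxeter group, which is also a transposed Saito matrix of its arrangement, presents a ring.
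We determine the exact range of this theorem in both of its readings.
A transposed Saito matrix of a free complex arrangement presents a ring if and only if each irreducible factor has rank at most two or is the arrangement of a Coxeter group, of $G(r,1,k)$, or of $G_{25}$, $G_{26}$, $G_{31}$ or $G_{32}$.
The Jacobian matrix of a complex reflection group presents a ring if and only if the group is well generated.
We also answer their questions on weak normality and on explicit embeddings.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Coxeter arrangements were among the first examples of free divisors in the sense of K.~Saito \cite{Sai80}.
Freeness later turned out to be shared by all complex reflection arrangements, and by many arrangements with no symmetry at all (see \cite{OT92}).
Granger, Mond and Schulze \cite{GMS12} found a finer property of the Coxeter case.
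If $J$ is the Jacobian matrix of the basic invariants, then $\coker J$ is a ring.
Its spectrum is a partial normalization of the arrangement, which separates at each point the irreducible summands of the stabilizer.
Their proof lifts Dubrovin's Frobenius multiplication from the orbit space.
They asked whether this space is weakly normal outside type $A$, and how to embed it explicitly.

For a Coxeter group, $J$ is at once the differential of the quotient map and a transposed Saito matrix.
The second description makes sense for every free arrangement, the first for every complex reflection group, and in general the two matrices differ.
We decide in both settings when the cokernel is a ring.

Let $\A$ be a central arrangement in $V=\CC^\ell$.
Write $S=\CC[V]$ and $S_H=\CC[H]$ for $H\in\A$, and let $m_X$ be the number of hyperplanes containing a flat $X$.
Let
\[
\tilde S_\A\subset\prod_{H\in\A}S_H
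\]
be the ring of tuples $(f_H)$ with the following property.
For each flat $X$ of codimension $2$ there is a rational function $g$ on $V$, regular at the generic point of $X$, such that $f_H-g|_H$ vanishes to order at least $m_X-2$ along $X$ for all $H\supset X$.
Put $\tilde\A=\Spec\tilde S_\A$.
Our main result is the following.

\begin{thm}\label{main}
Let $\A$ be a free arrangement in $V$ with transposed Saito matrix $\Lambda$.
\begin{enumerate}
\item The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\coker\Lambda$ admits the structure of an $S$-algebra.
\item[(b)] $\A\setminus\{H\}$ is free for every $H\in\A$.
\item[(c)] For each irreducible factor $\B$ of $\A$ and each $H\in\B$, the number $|\B|-|\B^H|$ is the largest exponent of $\B$.
\item[(d)] Each irreducible factor of $\A$ has rank at most $2$, or is linearly isomorphic to the reflection arrangement of a Coxeter group, of a group $G(r,1,k)$, or of $G_{25}$, $G_{26}$, $G_{31}$ or $G_{32}$.
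\end{enumerate}
\item If they hold, then every algebra structure on $\coker\Lambda$ is isomorphic to $\tilde S_\A$, and:
\begin{enumerate}
\item[(i)] $\tilde\A$ is Cohen--Macaulay, and finite and birational over $\A$.
\item[(ii)] Let $\A_1,\dots,\A_r$ be the irreducible factors of the localization of $\A$ at a point $x$, with ranks $\ell_1,\dots,\ell_r$.
Near the fiber over $x$, the space $\tilde\A$ is the disjoint union of the $\tilde\A_i\times\CC^{\ell-\ell_i}$.
Each contributes one point to the fiber, and this point is smooth exactly if $\ell_i=1$.
\item[(iii)] $\tilde\A$ is weakly normal if and only if all irreducible factors of $\A$ are Coxeter arrangements of type $ADE$.
\end{enumerate}
\end{enumerate}
\end{thm}

No group is assumed to act in (a), (b) or (c).
Thus, in rank at least $3$, the ring structure forces an irreducible free arrangement to be a reflection arrangement.
For the Jacobian matrix the answer is different.
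Recall that an irreducible reflection group of rank $\ell$ is \emph{well generated} if $\ell$ reflections generate it.

\begin{thm}\label{jac}
Let $W$ be a finite complex reflection group acting on $V$.
Let $J$ be the Jacobian matrix of its basic invariants and $K$ a Saito matrix of its discriminant.
The following are equivalent.
\begin{enumerate}
\item[(a)] $\coker J$ admits the structure of an $S$-algebra.
\item[(b)] $\coker K$ admits the structure of an $S^W$-algebra.
\item[(c)] Every irreducible factor of $W$ is well generated.
\end{enumerate}
\end{thm}

The remaining question of \cite{GMS12} has a uniform answer.

\begin{cor}\label{emb}
Let $\A$ be an irreducible Coxeter arrangement with basic invariants $p_1,\dots,p_\ell$, ordered by degree, and let $\p_H$ be a unit normal derivative along $H\in\A$.
Then $\tilde\A$ is isomorphic to the reduced union of graphs
\[
\bigcup_{H\in\A}\bigl\{(x,\p_H^2p_2(x),\dots,\p_H^2p_\ell(x))\mid x\in H\bigr\}\subset V\times\CC^{\ell-1}.
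\]
\end{cor}

\begin{exa}
\begin{enumerate}
\item Neither of the two theorems contains the other.
For $G_{31}$ the transposed Saito matrix presents a ring and $J$ does not.
For $G_{24}$ it is the other way round.
\item In type $A_\ell$, take power sums as basic invariants.
On $\{x_i=x_j\}$ the second normal derivatives are multiples of powers of $x_i$.
So $\tilde\A$ is the union of the graphs of the functions $x_i$ over these hyperplanes, which is the subspace arrangement found in \cite{GMS12}.
\end{enumerate}
\end{exa}

In Sections~\ref{s1} and \ref{s2} we treat $\coker\Lambda$ as Saito's module of logarithmic residues (compare \cite{GS14}) and prove the equivalence of (a), (b) and (c).
The normalized residues we use go back to Terao's polynomial $B$; they are studied by Abe \cite{Abe23} and by Abe and Murai \cite{AM26}.

The main work is in Section~\ref{s3}, on rank $3$.
There the unit of the ring defines a foliation of degree $d$ with $3d$ invariant lines.
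Such foliations are the reduced convex foliations of Mar\'in and Pereira \cite{MP13}, classified in degrees up to $5$ by Bedrouni and Mar\'in (see \cite{BM21}).
The lines have Hirzebruch's property, and real arrangements with this property are reflection arrangements by work of Panov \cite{Pan18}, reproved by de Borbon \cite{dB26}.
We need arbitrary degree and complex lines, so we construct the reflections directly.
We borrow the balanced Hermitian form of de Borbon and Panov \cite{dBP26}, and the multiplication underlying the Dunkl connections of Couwenberg, Heckman and Looijenga \cite{CHL05}.
Section~\ref{s4} passes to higher rank and completes the proofs of Theorem~\ref{main} and Corollary~\ref{emb}.

Theorem~\ref{jac} is proved in Section~\ref{s5}.
The implication (c)$\Rightarrow$(b) can also be obtained from the flat structures on orbit spaces of well generated groups \cite{KMS20,KoMS18}, in the way \cite{GMS12} uses Frobenius structures.
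We give a direct proof of it, and prove the converse.

\section{Review of logarithmic residues}\label{s1}

Algebras are commutative, associative and unital.
Irreducible arrangements are understood to be essential.
We write $\alpha_H$ for an equation of $H$, $Q=\prod_H\alpha_H$, $\A_X$ for the localization at a flat $X$, and $\A^H$ for the restriction to $H$.
We use the following facts on a free arrangement $\A$.

First, each $\A_X$ is free.
If $\A\setminus\{H\}$ is free too, then so is $\A^H$ \cite[\S\S4.2--4.3]{OT92}.

Second, $\A$ is \emph{formal} \cite{Yuz93}: the linear relations among the $\alpha_H$ are generated by relations among hyperplanes through a common flat of codimension $2$.
Call $H\ne H'$ \emph{adjacent} if $m_{H\cap H'}\ge3$.
By formality, the adjacency graph of an irreducible free arrangement is connected.

Let $\delta_1,\dots,\delta_\ell$ be a homogeneous basis of $\Der(-\log\A)$, with coefficients of degrees $d_1\le\dots\le d_\ell$, the exponents.
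Let $\omega_1,\dots,\omega_\ell$ be the dual basis of $\Omega^1(\log\A)$.
Since $dx_i=\sum_j\delta_j(x_i)\omega_j$, we have
\[
M:=\coker\Lambda=\Omega^1(\log\A)/\Omega^1_V.
\]
This is a maximal Cohen--Macaulay module over $S/(Q)$.
Taking residues embeds it in $\prod_H\CC(H)$, and we write its elements as $\rho=(\rho_H)$.
The residue of $\omega_j$ has degree $1-d_j$.
If $\A$ is essential, these residues generate $M$ minimally.

For $X\in\A^H$ let $z_X$ be an equation of $X$ in $H$, and put
\[
B_H=\prod_{X\in\A^H}z_X^{m_X-2},\qquad \deg B_H=|\A|-1-|\A^H|.
\]

\begin{lem}\label{loc}
Let $X$ be a flat of codimension $2$.
After localizing at the generic point of $X$ we have $M=\rho_X\tilde S_\A$, where $\rho_X$ has a pole of order exactly $m_X-2$ along $X$ on each $H\supset X$.
If $m_X\ge3$, the localization of $\tilde S_\A$ is a local ring.
\end{lem}

\begin{proof}
Put $m=m_X$ and $X=\{x=y=0\}$, and let $q(x,y)$ define $\A_X$.
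By Saito's criterion, the logarithmic forms are generated at $X$ by the regular forms, $dq/q$ and
\[
\omega_X=(x\,dy-y\,dx)/q.
\]
The residue of $dq/q$ is $1$.
The residue $\rho_X$ of $\omega_X$ is homogeneous of degree $2-m$ and non-zero on each branch.

The ring $\OO=\CC[x,y]/(q)$ agrees with its normalization in degrees $\ge m-1$, and has codimension $1$ in it in degree $m-2$.
Moreover $\rho_X^{-1}\notin\OO$, because the two residues are minimal generators.
So $\OO+\OO\rho_X^{-1}$ is the sum of $\OO$ and of all elements of the normalization of degree $\ge m-2$.
This is the condition defining $\tilde S_\A$ at $X$.
For $m\ge3$ this ring has degree zero part $\CC$, which gives the last claim.
\end{proof}

Hence $B_H\rho_H\in S_H$ for all $\rho\in M$.
Furthermore,
\begin{equation}\label{adj}
\text{if $H,H'$ are adjacent and $B_H\rho_H\not\equiv0$ on $H\cap H'$, then $B_{H'}\rho_{H'}\not\equiv0$ on $H\cap H'$.}
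\end{equation}
The ideal $I_H=\{B_H\rho_H\mid\rho\in M\}$ of $S_H$ is the \emph{residue ideal} of \cite{AM26}.
It contains $B_H$, and by Lemma~\ref{loc} it is not contained in any $(z_X)$.
So it lies in no prime of height one.
Finally, for free $\A$ we have by \cite[Thm.~1.2]{AM26}
\begin{equation}\label{del}
I_H=S_H\iff\A\setminus\{H\}\text{ is free}.
\end{equation}

\section{Algebra structures on modules of residues}\label{s2}

\begin{prp}\label{crit}
Conditions (a), (b) and (c) of Theorem~\ref{main} are equivalent, and they imply that every algebra structure on $M$ is isomorphic to $\tilde S_\A$.
If they hold and $\A$ is irreducible, then the residue $\rho$ of $\omega_\ell$ satisfies $B_H\rho_H\in\CC^*$ for all $H$, and $M=\rho\tilde S_\A$.
\end{prp}

\begin{proof}
Suppose $M$ is an algebra with unit $u$.
It is torsion free of rank one over $S/(Q)$, so all $u_H$ are non-zero and the product of $a$ and $b$ is $ab/u$.
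Thus $M/u=\End_S(M)$ is a subring of $\prod_H\CC(H)$, finite over $S$.
It therefore lies in $\prod_HS_H$, and $I_H$ is the principal ideal generated by $B_Hu_H$.
As $I_H$ lies in no prime of height one, $I_H=S_H$.
By \eqref{del}, (a) implies (b).

For a product of arrangements, $M$ and $\tilde S_\A$ split according to the factors, and (b) holds exactly if it holds for each factor.
So assume that $\A$ is irreducible.

Assume (b) and fix $H$.
There is a homogeneous $\rho\in M$ of degree $-\deg B_H$ with $B_H\rho_H=1$.
By \eqref{adj}, $\deg B_{H'}\ge\deg B_H$ for every $H'$ adjacent to $H$.
By symmetry and connectedness, all the $B_H$ have the same degree $b$.
Then $-b$ is the lowest degree occurring in $M$, so $b=d_\ell-1$.
This is (c).

Assume (c) and let $\rho\neq0$ be the residue of $\omega_\ell$.
Each $B_H\rho_H$ has degree zero, and by \eqref{adj} and connectedness none of them vanishes.
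By Lemma~\ref{loc}, $M/\rho$ and $\tilde S_\A$ agree at all primes of height at most one of $S/(Q)$.
Both are the intersections of their localizations at these primes: the first is Cohen--Macaulay, and the second is defined that way.
So $M/\rho=\tilde S_\A$, which proves (a).
Finally, any algebra structure on $M$ is isomorphic to $\End_S(M)=\tilde S_\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (2)(i) and (ii)]
Part (i) follows from $S/(Q)\subset\tilde S_\A\subset\prod_HS_H$ and $\tilde S_\A\cong M$.

Near $x$ only the flats through $x$ impose conditions, and flats with $m_X=2$ impose none.
This gives the disjoint union in (ii).
Each $\A_i$ is free and irreducible, so its adjacency graph is connected.
Hence the graded ring $\tilde S_{\A_i}$ has degree zero part $\CC$, and $\tilde\A_i$ has a single point over the origin.
All components of $\tilde\A_i$ pass through this point, so it is smooth exactly if $|\A_i|=1$.
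\end{proof}

\section{Arrangements of rank three}\label{s3}

Throughout this section $\A$ is an irreducible free arrangement of $n$ planes in $V=\CC^3$ satisfying (c).
Let $E,\theta,\delta_3$ be a basis of $\Der(-\log\A)$ with degrees $1<d\le d_3$, where $E$ is the Euler field.
We call the flats of codimension $2$ \emph{vertices}.
Each plane contains $n-d_3=d+1$ vertices.
Intersecting the planes through a vertex $X$ with a plane not through $X$ shows that $m_X\le d+1$.
Up to a constant, the form $\omega_3$ is
\[
\omega=\det(E,\theta,\,\cdot\,)/Q.
\]

\subsection{The foliation}

\begin{lem}\label{fol}
The form $Q\omega$ defines a foliation of degree $d$ on $\mathbb P^2$.
Its singular points are the vertices, and all of them are non-degenerate.
Moreover $n=3d$.
\end{lem}

\begin{proof}
Away from the arrangement, $E$ and $\theta$ are independent.
On $H$, the form $Q\omega$ vanishes only at the vertices, because the residue of $\omega$ is a non-zero multiple of $1/B_H$.
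Near a vertex with $m_X\ge3$, the coefficient of $\omega_X$ in $\omega$ is a unit (see Lemma~\ref{loc}).
So the linear part of $Q\omega$ is a non-zero multiple of $x\,dy-y\,dx$.
Near a vertex with $m_X=2$, the form $\omega$ is $a\,dx/x+b\,dy/y$ plus a regular form, with units $a,b$.
So all singular points are non-degenerate, and there are $d^2+d+1$ of them.

We use the index theorems of Baum--Bott and Camacho--Sad \cite[Ch.~3]{Bru15}.
At a non-degenerate singular point with eigenvalue ratio $\lambda$, the Baum--Bott index is $2+\lambda+\lambda^{-1}$, and these indices add up to $(d+2)^2$.
The Camacho--Sad index of an invariant line is the transverse eigenvalue divided by the tangent one, and these add up to $1$ along the line.
At each vertex $X$, the Baum--Bott index minus the $m_X$ Camacho--Sad indices equals $4-m_X$.
Therefore
\[
(d+2)^2-n=4(d^2+d+1)-n(d+1),
\]
that is, $n=3d$.
\end{proof}

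It follows that for each plane $H$
\begin{equation}\label{count}
\sum_{X\subset H}(m_X-1)=3d-1,\qquad\sum_{X\subset H}(m_X-2)=2d-2,\qquad\sum_{X\subset H}(m_X-4)=-4.
\end{equation}
In particular, $H$ contains a vertex with $m_X\ge3$ and at least two vertices with $m_X\le3$.

Given a Hermitian form, let $\Pi_H$ and $\Pi_X$ be the orthogonal projections onto $H^\perp$ and $X^\perp$.
The next lemma and its proof are due to de Borbon and Panov \cite{dBP26}.

\begin{lem}\label{herm}
There is a Hermitian form on $V$ such that $\sum_{H\supset X}\Pi_H=\frac{m_X}2\Pi_X$ for all vertices $X$.
\end{lem}

\begin{proof}
Since $1<n/3$ and $m_X<2n/3$, the configuration of planes is stable.
By the Kempf--Ness theorem there is a Hermitian form with $\sum_H\Pi_H=d\cdot\mathrm{id}$.
Then
\[
\sum_X\tr\Bigl(\sum_{H\supset X}\Pi_H\Bigr)^2=(3d^2-n)+n(d+1)=6d^2=\sum_X\frac{m_X^2}2,
\]
where the last equality uses $\sum_Xm_X^2=n(n-1)+n(d+1)$.
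Each operator $\sum_{H\supset X}\Pi_H$ has trace $m_X$ and image $X^\perp$.
So equality holds in the Cauchy--Schwarz inequality at each vertex.
\end{proof}

\subsection{Expansion along a plane}

Fix this Hermitian form and a plane $H=\{s=0\}$ in $\A$, where $s$ is a unit linear form.
Write the points of $V$ as $x+s\p_s$ with $x\in H$ and $\p_s\perp H$, and let $\wedge$ be a determinant on $H$.
From now on, $X$ runs over the vertices in $H$.

Normalize $z_X$ to be a unit linear form vanishing on $X$ and on $\p_s$.
Let $\phi_X\in H$ be the dual unit vector, and put $\nu_X=m_X/2-1$.
The other planes through $X$ are $\{z_X=cs\}$, where $c$ runs over a set $C_X$ of $m_X-1$ numbers.
Their orthogonal projections are $(z_X-cs)\otimes\phi_c$, where
\[
\phi_c=\frac{\phi_X-\bar c\,\p_s}{1+|c|^2}.
\]
Put $Q_X=\prod_{c\in C_X}(z_X-cs)$ and $Q'=\prod_XQ_X$, so that we may take $Q=sQ'$.
For $i\ge0$ put
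\[
\pi_i(X)=\sum_{c\in C_X}c^i,\qquad q_i(X)=\sum_{c\in C_X}\frac{c^i}{1+|c|^2},\qquad r_i(X)=\pi_i(X)-q_i(X).
\]
We often drop $X$ from the notation.
Lemma~\ref{herm} says that $q_0=m/2$, $q_1=0$ and $r_0=\nu$.
This implies $\pi_1=0$ if $m\le3$.
For $m=2$ that is clear.
For $C_X=\{c,c'\}$, the equation $q_1=0$ gives $c'=-c$ or $|cc'|=1$, and the latter would give $q_0=1$.

Subtracting a multiple of $E$, we may assume $\theta(s)=0$.
Write $\theta=\sum_is^i\theta_i$, where $\theta_i$ is a vector field on $H$ of degree $d-i$.
As $\theta$ is logarithmic,
\begin{equation}\label{tang}
\theta(z_X)=Q_XR_X,\qquad R_X=\sum_is^iR_{X,i}.
\end{equation}
The residue of $\omega$ along $H$ is $(x\wedge\theta_0)/Q'|_H$, so
\[
P:=x\wedge\theta_0\in\CC^*\cdot\prod_Xz_X.
\]

\begin{lem}\label{bary}
The field $\theta_0$ has no zeros on $H\setminus\{0\}$, and $R_{X,0}$ does not vanish on $X$.
Moreover $\theta_1=0$ and $\pi_1(X)=0$ for all $X$.
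\end{lem}

\begin{proof}
A zero of $\theta_0$ is a zero of $P$, so it lies on a vertex.
In an affine chart $t=1$ around this vertex the foliation is generated by $\theta-\theta(t)E$, whose $s$-component is $-\theta(t)s$.
By non-degeneracy $\theta(t)\neq0$ at the vertex.
So $\theta_0$ has no zeros.

Consequently the Jacobian determinant of $\theta_0$ is non-zero of degree $2d-2$.
Since $\theta_0(z_X)=z_X^{m_X-1}R_{X,0}$, it is divisible by $B_H$.
By \eqref{count} it is a constant multiple of $B_H$, and hence $z_X\nmid R_{X,0}$.

By \eqref{tang},
\[
\theta_1(z_X)\equiv-\pi_1(X)z_X^{m_X-2}R_{X,0}\mod z_X^{m_X-1}.
\]
So $B_H$ divides the wedge product of $\theta_1$ with either partial derivative of $\theta_0$.
By Cramer's rule and a comparison of degrees, $\theta_1=\p_\xi\theta_0$ for a constant vector $\xi\in H$.
Then $\pi_1(X)=-(m_X-1)z_X(\xi)$ for all $X$.
Two vertices have $m_X\le3$ and thus $\pi_1(X)=0$.
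So $\xi=0$.
\end{proof}

The equation $\pi_1(X)=0$ says that $\sum\alpha_{H'}(\p_s)/\alpha_{H'}$ vanishes on $H$, where $H'$ runs over the other planes through $X$.
Applying this to the plane $\{z_X=cs\}$ and its normal $\phi_c$, in place of $H$ and $\p_s$, gives
\begin{equation}\label{equil}
\sum_{c'\in C_X\setminus\{c\}}\frac1{c-c'}=(m_X-1)\frac{\bar c}{1+|c|^2}\qquad(c\in C_X).
\end{equation}
Multiply by $c^{i+1}$, sum over $c$, and symmetrize in $c,c'$.
This yields $2(m-1)r_i=\sum_{a=0}^i\pi_a\pi_{i-a}-(i+1)\pi_i$, and so
\begin{equation}\label{qpi}
2(m-1)q_i=(i+1)\pi_i-\sum_{0<a<i}\pi_a\pi_{i-a}\qquad(i\ge1).
\end{equation}

Let $e\ge2$ be the least positive integer such that $\pi_e(X)\ne0$ for some $X$.
It exists because some $m_X\ge3$.
The rest of this section proves the following.

\begin{prp}\label{sym}
Each set $C_X$ is stable under multiplication by the $e$-th roots of unity.
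\end{prp}

\subsection{A multiplication}

Define a commutative product of tangent vectors on the complement of $\A$ by
\[
\xi*\zeta=\sum_{H'\in\A}\frac{\alpha_{H'}(\xi)}{\alpha_{H'}}\,\Pi_{H'}(\zeta).
\]

\begin{lem}\label{prod}
The product $*$ is associative, and $\p_s(\omega(\p_s))=-\omega(\p_s*\p_s)$.
\end{lem}

\begin{proof}
View $\omega$ as a map $y$ from the complement to $V^*$, homogeneous of degree $1-2d$.
Its components are $Y_1$, $Y_2$ and $b/s$, where
\[
Y_i=(\theta\wedge\p_{x_i})/Q',\qquad b=(x\wedge\theta)/Q'.
\]
At a general point of $H$ we have $b\neq0$.
Also $(Y_1,Y_2)|_H$ is a local isomorphism there, being homogeneous of non-zero degree with non-constant ratio.
So $Y_1$, $Y_2$ and $Z=s/b$ are local coordinates.
By Lemma~\ref{bary}, $\p_sY_i=0$ on $H$.
Hence $dZ=ds/b$ and $\p_Z=b\p_s$ along $H$.

As $y=(Y_1,Y_2,1/Z)$, the determinant of $Dy$ has a pole of order exactly $2$ along $H$.
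This holds for every plane of $\A$, and $\det Dy$ has degree $-6d=-2n$.
So $Q^2\det Dy$ is a non-zero constant.
Therefore $(Dy)^{-1}\p_\xi\p_\zeta y$ is regular on the complement, for constant vectors $\xi,\zeta$.
At a general point of $H$ it differs by a regular term from $-2\,dZ(\xi)dZ(\zeta)Z^{-1}\p_Z$, and hence from $-2\,\xi*\zeta$.
The difference is thus a polynomial vector field of degree $-1$, so
\[
\p_\xi\p_\zeta y=-2\,Dy(\xi*\zeta).
\]

With $L_\zeta=\zeta*(\cdot)$, this gives $\p_\xi\p_\zeta Dy=Dy\circ(4L_\xi L_\zeta-2\p_\xi L_\zeta)$.
Since $\p_\xi L_\zeta$ is symmetric in $\xi,\zeta$, the operators $L_\xi$ commute.
This is associativity.

Finally, differentiating $\langle y,E\rangle=0$ gives $\langle Dy(\xi),E\rangle=-\langle y,\xi\rangle$ and $\langle\p_s^2y,E\rangle=-2\p_s\langle y,\p_s\rangle$.
Inserting the formula for $\p_s^2y$ proves the second claim.
\end{proof}

For $i\ge2$ define a rational vector field on $H$ by
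\[
\Psi_i=\sum_Xq_i(X)\,z_X^{1-i}\phi_X.
\]
Expanding in powers of $s$, we find for $\xi,\zeta\in H$
\begin{align}
\p_s*\p_s&=\sum_{i\ge2}s^{i-2}\Psi_i+\Bigl(\frac1s-\sum_{X}\sum_{i\ge1}\frac{r_is^{i-1}}{z_X^i}\Bigr)\p_s,\label{e1}\\
\p_s*\xi&=\sum_{i\ge2}\frac{s^{i-1}}{i-1}\p_\xi\Psi_i+\Bigl(\sum_X\sum_{i\ge0}\frac{r_is^iz_X(\xi)}{z_X^{i+1}}\Bigr)\p_s,\label{e2}\\
\xi*\zeta&\equiv\sum_X\sum_{i\ge0}\frac{q_is^iz_X(\xi)z_X(\zeta)}{z_X^{i+1}}\,\phi_X\mod\p_s.\label{e3}
\end{align}

\subsection{Rotational symmetry}

To prove Proposition~\ref{sym} it suffices to show that $\pi_i(X)=0$ for all $X$ whenever $e\nmid i$.
Suppose not, and let $e'>e$ be the least $i$ for which this fails.

Call $i$ \emph{silent} if $0<i<e'$ and $e\nmid i$.
For silent $i$, the numbers $\pi_i,q_i,r_i$ and the coefficient of $s^i$ in $Q_X$ vanish, by \eqref{qpi} and Newton's identities.
So do $\theta_i$ and $R_{X,i}$.
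Indeed, by induction and \eqref{tang}, $\theta_i(z_X)=z_X^{m_X-1}R_{X,i}$ for all $X$.
Thus $\theta_i\wedge\theta_0$, of degree $2d-i$, is divisible by a polynomial of degree $3d-1$, and so is zero.
As $\theta_0$ has no zeros and $\deg\theta_i<d$, we get $\theta_i=0$ and then $R_{X,i}=0$.

Let $j\in\{e,e'\}$.
If $j=a+b$ with $a,b>0$, then $a$ or $b$ is silent.
So all products of terms with such indices vanish.
In particular $2(m-1)q_j=(j+1)\pi_j$, and the coefficient of $s^j$ in $Q_X$ is $-\frac1j\pi_jz_X^{m-1-j}$.
Put
\[
T_j=\{X\mid q_j(X)\ne0\},\qquad T_j^0=\{X\in T_j\mid m_X=j+1\}.
\]
Then $T_j\ne\emptyset$, and $m_X\ge j+1$ for $X\in T_j$.

Define a rational $1$-form $\gamma$ on $H$, and a homogeneous rational function $\sigma_j$ of degree $-j$, by
\[
\gamma(\xi)=\frac{x\wedge\p_\xi\theta_0}{P},\qquad\sigma_j=\gamma(\Psi_j).
\]
Then $\gamma(x)=d$.
The form $\gamma$ is regular along each $X$ with $m_X\ge3$, since there $z_X^2$ divides $\theta_0(z_X)$.

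\begin{lem}\label{ode}
For $j\in\{e,e'\}$ and $\xi\in H$,
\begin{equation}\label{kz}
\p_\xi\Psi_j=(j-1)\sum_X\frac{z_X(\xi)}{z_X}\Bigl(\nu_X\Psi_j-\frac{m_X}2z_X(\Psi_j)\phi_X\Bigr).
\end{equation}
The poles of $\sigma_j$ are simple, and they are exactly the vertices in $T_j^0$.
\end{lem}

\begin{proof}
Take the coefficient of $s^{j-2}$ in the $H$-component of $(\p_s*\p_s)*\xi=\p_s*(\p_s*\xi)$.
By \eqref{e1}--\eqref{e3}, it reads
\[
\sum_X\frac{m_X}2\frac{z_X(\xi)z_X(\Psi_j)}{z_X}\phi_X+\frac{\p_\xi\Psi_j}{j-1}=\sum_X\nu_X\frac{z_X(\xi)}{z_X}\Psi_j.
\]
This is \eqref{kz}.

Taking the trace gives $\operatorname{div}\Psi_j=-(j-1)\Psi_j(P)/P$.
By the definition of $\Psi_j$, the divergence is also $-(j-1)\sum_Xq_jz_X^{-j}$.
Therefore
\begin{equation}\label{trace}
P\sum_Xq_jz_X^{-j}=\Psi_j(P)=\Psi_j\wedge\theta_0+x\wedge\p_{\Psi_j}\theta_0.
\end{equation}

Next, we have $\omega(\p_s)=(x\wedge\theta)/(sQ')$ and $\omega(\xi)=(\theta\wedge\xi)/Q'$ for $\xi\in H$.
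Also $\p_s\log Q'=-\sum_X\sum_{i\ge1}\pi_is^{i-1}z_X^{-i}$.
With \eqref{e1}, the second claim of Lemma~\ref{prod} becomes
\[
\p_s(x\wedge\theta)=-(x\wedge\theta)\sum_X\sum_{i\ge1}q_is^{i-1}z_X^{-i}-\sum_{i\ge2}s^{i-1}\,\theta\wedge\Psi_i.
\]
Taking the coefficient of $s^{j-1}$ and using \eqref{trace} gives $j\,x\wedge\theta_j=-x\wedge\p_{\Psi_j}\theta_0$.
Hence
\[
\sigma_j=-j\,(x\wedge\theta_j)/P.
\]
So $\sigma_j$ has at most simple poles, and it has one at $X$ exactly if $z_X\nmid\theta_j(z_X)$.
By \eqref{tang},
\[
\theta_j(z_X)=z_X^{m-1}R_{X,j}-\tfrac1j\pi_jz_X^{m-1-j}R_{X,0}.
\]
By Lemma~\ref{bary}, this is prime to $z_X$ exactly if $X\in T^0_j$.
\end{proof}

We now study \eqref{kz} near a vertex $X$.
Choose orthonormal coordinates $(z,t)$ on $H$ with $z=z_X$, and set $t=1$.
Write $\Psi_j=\psi_j\p_z+\chi_j\p_t$ and $\gamma=\gamma_zdz+\gamma_tdt$.
With $k=j-1$, equation \eqref{kz} becomes
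\begin{equation}\label{sys}
\begin{pmatrix}\psi_j\\ \chi_j\end{pmatrix}'
=k\left(\frac1z\begin{pmatrix}-1&0\\0&\nu_X\end{pmatrix}+G\right)\begin{pmatrix}\psi_j\\ \chi_j\end{pmatrix}.
\end{equation}
Here $G$ is holomorphic at $0$ and independent of $j$, and $G_{21}=-dt(\p_z*\p_z)|_H$.
If $m_X\ge3$, then $\gamma_z$ and $\gamma_t$ are holomorphic and $\gamma_t(0)=d$.

\begin{lem}\label{orders}
Let $j\in\{e,e'\}$ and $k=j-1$.
\begin{enumerate}
\item If $X\notin T_j$, then $\Psi_j$ vanishes at $X$ to order exactly $k\nu_X$.
If moreover $m_X\ge3$, then so does $\sigma_j$; in particular $\sigma_j(X)=0$ and $\sigma_j\not\equiv0$.
\item If $X\in T_j$, then $\psi_j=q_jz^{-k}+O(1)$, $\chi_j=O(1)$ and $G_{21}=O(z^{k-1})$.
The order of $\gamma_z$ is exactly $k-1$ if $X\in T^0_j$, and at least $k$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $\Psi_j$ is a non-zero holomorphic solution of \eqref{sys}.
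Its leading exponent is a non-negative eigenvalue of $\operatorname{diag}(-k,k\nu_X)$.
So its leading term is a non-zero multiple of $z^{k\nu_X}\p_t$.

In (2), the first two claims hold by the definition of $\Psi_j$.
The second row of \eqref{sys} then gives $G_{21}\psi_j=O(z^{-1})$.
The last claim follows from $\sigma_j=\gamma_z\psi_j+\gamma_t\chi_j$ and Lemma~\ref{ode}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sym}]
Put $k=e-1$ and $k'=e'-1$.
We derive a contradiction in five steps.

\medskip\noindent
\emph{Step 1: $\sigma_e$ vanishes at each $X\in T_{e'}$.}
By Lemma~\ref{orders}(1) we may assume $X\in T_e$.
Then $G_{21}\psi_e=O(z^{k'-1-k})$ is holomorphic, so the second row of \eqref{sys} gives $\chi_e(0)=0$.
By Lemma~\ref{orders}(2), $\gamma_z\psi_e$ also vanishes at $0$, unless $e'=e+1$ and $X\in T^0_{e'}$.

In that case $Q_X(z,1)=z^{e+1}+az+b$ with $ab\ne0$.
Equation \eqref{equil} says that every root $c$ satisfies
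\[
e\,c^e(1+|c|^2)=2|c|^2\bigl((e+1)c^e+a\bigr).
\]
So $a/c^e$ is real, and then so is $b/(ac)=-1-c^e/a$.
After multiplying $z_X$ by a number of modulus one, all roots are real.
These $e+1$ distinct numbers then satisfy
\[
e\,c^{e-2}(1+c^2)=2\bigl((e+1)c^e+a\bigr),
\]
an equation of degree exactly $e$.
This is impossible.

\medskip\noindent
\emph{Step 2: $\sigma_e\equiv0$.}
Otherwise, counting the zeros and poles of $\sigma_e$ gives $|T_e^0|\ge e+|T_{e'}|$.
The vertices in $T^0_e$ have $3\le m_X\le e'$, so they are not in $T_{e'}$.
By Lemma~\ref{orders}(1), $\sigma_{e'}$ is non-zero and vanishes at all of them.
Hence $|T_{e'}^0|\ge e'+|T^0_e|>|T_{e'}|$, which is absurd.

By Lemma~\ref{orders}(1), $T_e$ now consists of all vertices with $m_X\ge3$.

\medskip\noindent
\emph{Step 3: $T^0_{e'}\ne\emptyset$.}
Otherwise $\sigma_{e'}$ has negative degree and no poles, so it is zero.
Then $T_{e'}=T_e$ by Lemma~\ref{orders}(1).
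Both $\Psi_e$ and $\Psi_{e'}$ lie in $\ker\gamma$, so $\Psi_{e'}=g\Psi_e$ for a homogeneous rational function $g$ of degree $k-k'$.

Away from the vertices, a non-zero solution of \eqref{kz} does not vanish.
By Lemma~\ref{orders}(1) the same is true at vertices with $m_X=2$.
So $g$ has no zeros, and it has a pole of order $k'-k$ at each vertex of $T_e$.
Thus $|T_e|=1$.
By \eqref{count} this vertex has $m_X=2d>d+1$, a contradiction.

\medskip\noindent
\emph{Step 4: $e=2$ and $e'=5$.}
Fix $X\in T^0_{e'}$.
Then $\nu_X=k'/2$ and $X\in T_e$.
Since $\gamma_z\psi_e+\gamma_t\chi_e=0$, the function $\chi_e$ has order exactly $\mu=k'-1-k$.
In the second row of \eqref{sys}, the terms involving $G$ are $O(z^\mu)$.
Comparing coefficients of $z^{\mu-1}$ gives $\mu=k\nu_X$, that is, $(2-k)k'=2k+2$.
So $k=1$ and $k'=4$.

For this vertex $m_X=6$, the function $\chi_2$ has order exactly $2$, and $G_{21}=O(z^3)$.
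Moreover
\begin{equation}\label{quintic}
q(z):=Q_X(z,1)=z^5+a_2z^3+a_4z+a_5,\qquad a_5\ne0.
\end{equation}

\medskip\noindent
\emph{Step 5: the remaining case is impossible.}
We work on the slice $t=1$ with coordinates $(z,s)$.
Normalize the equations of the planes $H'\not\supset X$ by $\alpha_{H'}(\p_t)=1$, and put
\[
F=\sum_{H'\not\supset X}dt(\Pi_{H'}\p_t)\,(\alpha_{H'}\log\alpha_{H'}-\alpha_{H'}+1).
\]
This germ has order at least $2$, and $dt(\xi*\zeta)=\Hess F(\xi,\zeta)$ for $\xi,\zeta\in X^\perp$.
In particular $F_{zz}(z,0)=-G_{21}$ and $F_{ss}(z,0)=\chi_2$.
So $F(z,0)=O(z^5)$, and the monomial $s^2z^2$ occurs in $F$.
The initial form $f$ of $F$ therefore has degree $N$ with $2\le N\le4$, and is divisible by $s$.

Let $*_X$ be the part of $*$ coming from the planes through $X$.
It is homogeneous of degree $-1$ in $(z,s)$, takes values in $X^\perp$, and annihilates $\p_t$.
The rest of $*$ is holomorphic.
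For $\xi,\zeta,\eta\in X^\perp$, the terms of degree $N-3$ in $dt((\xi*\zeta)*\eta)=dt(\xi*(\zeta*\eta))$ thus give
\[
\Hess f(\xi*_X\zeta,\eta)=\Hess f(\xi,\zeta*_X\eta).
\]
Take $\xi=\zeta=\p_z$ and $\eta=z\p_z+s\p_s$.
By Lemma~\ref{herm}, $\zeta*_X\eta=3\zeta$.
Hence $(N-1)\,df(\p_z*_X\p_z)=3f_{zz}$.

Set $s=1$ and $\kappa_c=\bar c/(1+|c|^2)$.
Then $\p_z*_X\p_z=\sum_c\phi_c/(z-c)$, and Euler's identity gives
\[
df(\phi_c)=f'+\kappa_c\bigl((z-c)f'-Nf\bigr).
\]
We have $\sum_c\kappa_c=\bar q_1=0$.
By \eqref{equil}, $\kappa_c=q''(c)/(10q'(c))$, and so $\sum_c\kappa_c/(z-c)=q''/(10q)$.
It follows that
\[
(N-1)(10f'q'-Nfq'')=30f''q.
\]
Let $\delta<N$ be the degree of $f(z,1)$.
The leading coefficients give $(\delta-N)(3\delta-2N+2)=0$, so $N=4$ and $\delta=2$.
We may write $f=z^2+uz+v$, and the equation becomes $5f'q'-2fq''=10q$.
The coefficient of $z^4$ gives $u=0$.
The constant term then gives $a_5=0$, contradicting \eqref{quintic}.
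\end{proof}

\section{Reflection arrangements}\label{s4}

\subsection{Construction of the group}

\begin{prp}\label{refl}
An irreducible free arrangement $\A$ of rank $\ell\ge3$ satisfying (b) is the reflection arrangement of a finite irreducible complex reflection group.
\end{prp}

\begin{proof}
Condition (b) passes to localizations.
So Section~\ref{s3} applies to each irreducible localization of rank $3$.

Fix $H=\{s=0\}\in\A$.
For $X\in\A^H$ there is a linear form $z_X$ on $V$, unique up to a factor, such that the other hyperplanes through $X$ are $\{z_X=cs\}$, $c\in C_X$, with $\sum c=0$.

We claim that each linear relation among the $z_X|_H$ also holds among the $z_X$.
By (b), $\A^H$ is free and hence formal.
So it suffices to consider the $X$ containing a given flat $Y$ of codimension $3$.
If $\A_Y$ is irreducible, then by Lemma~\ref{bary} these $z_X$ vanish on a common vector outside $H$, which proves the claim for them.
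If $\A_Y$ is reducible, there are two possibilities.
Either there are only two such $X$, and there is no relation.
Or $\{H\}$ is a factor of $\A_Y$, and the $z_X$ are the equations of the other hyperplanes of $\A_Y$; these again vanish on a common vector outside $H$.
The claim follows, and with it the existence of a vector $\p_s\notin H$ on which all $z_X$ vanish.

As $H$ has an adjacent hyperplane, there is a least $e\ge2$ such that $\sum_{c\in C_{X_0}}c^e\neq0$ for some $X_0\in\A^H$.
We show that every $C_X$ is stable under the $e$-th roots of unity.
If $m_X=2$, then $C_X=\{0\}$.
If $m_X\ge3$ and $X\ne X_0$, put $Y=X\cap X_0$.
If $X=X_0$, put $Y=X_0\cap H'$, where $H'\not\supset X_0$ is adjacent to a hyperplane through $X_0$; such an $H'$ exists by connectedness.
In both cases $\A_Y$ has rank $3$ and two flats of codimension $2$ with multiplicity at least $3$, so it is irreducible.
The integer attached to $\A_Y$ and $H$ in Section~\ref{s3} is $e$, by the minimality of $e$ and because $Y\subset X_0$.
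Now Proposition~\ref{sym} applies.

Thus $\A$ is stable under the reflection that fixes $H$ and multiplies $\p_s$ by $\exp(2\pi i/e)$.
Let $W$ be generated by these reflections, for all $H\in\A$.
A subgroup of finite index preserves every hyperplane of $\A$, and so consists of scalars, since $\A$ is irreducible.
The determinants of the elements of $W$ form a finite group.
Hence $W$ is finite.

Let $\mathcal C$ be a $W$-orbit of reflecting hyperplanes of $W$.
The character of the relative invariant $\prod_{H\in\mathcal C}\alpha_H$ is non-trivial on a reflection exactly if its hyperplane lies in $\mathcal C$.
It is therefore non-trivial on one of our generators, and $\mathcal C\subset\A$.
So $\A$ is the reflection arrangement of $W$, and $W$ is irreducible because $\A$ is.
\end{proof}

\subsection{The list}

Let $W$ be an irreducible complex reflection group of rank $\ell$ with arrangement $\A$.
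The pointwise stabilizer $W_X$ of a flat $X$ of codimension $2$ acts irreducibly on $V/X$ exactly if $m_X\ge3$.

\begin{lem}\label{schur}
Let $H'\mapsto a_{H'}$ be a $W$-invariant function on $\A$, and fix $H\in\A$.
For $X\in\A^H$, put $a_X=\frac12\sum_{H'\supset X}a_{H'}$ if $m_X\ge3$, and $a_X=a_{H'}$ if $\A_X=\{H,H'\}$.
Then
\[
\sum_{X\in\A^H}a_X=\frac{\ell-1}\ell\sum_{H'\in\A}a_{H'}.
\]
\end{lem}

\begin{proof}
Use a $W$-invariant Hermitian form.
By Schur's lemma, $\sum a_{H'}\Pi_{H'}$ is the scalar $\frac1\ell\sum a_{H'}$.
Likewise $\sum_{H'\supset X}a_{H'}\Pi_{H'}=a_X\Pi_X$ if $m_X\ge3$.
If $m_X=2$, the two normals are orthogonal.
Now compute $\sum_{H'\ne H}a_{H'}\tr(\Pi_{H'}(1-\Pi_H))$, grouping the terms by $H\cap H'$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Arrangements of rank at most $2$ satisfy (b).
By Propositions~\ref{crit} and \ref{refl}, it remains to decide which irreducible reflection arrangements of rank $\ell\ge3$ satisfy (c).

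Let $n=|\A|$.
Lemma~\ref{schur} with all weights $1$, together with $\sum_{X\in\A^H}(m_X-1)=n-1$, gives $n-|\A^H|=2n/\ell-1$; this count is also in \cite{dBP24}.
So (c) means
\[
d_\ell=2n/\ell-1.
\]
We check this with the Shephard--Todd classification and the exponents in \cite[Ch.~6, App.~B]{OT92}.

For a Coxeter group with Coxeter number $h$, both sides are $h-1$.
For $p<r$, the group $G(r,p,\ell)$ has the same arrangement as $G(r,1,\ell)$, and both sides are $(\ell-1)r+1$.
For $G(r,r,\ell)$ with $r\ge3$, the right side is $(\ell-1)r-1$, which exceeds
\[
d_\ell=\max\{(\ell-2)r+1,\ (\ell-1)(r-1)\}.
\]
The other groups give
\[
\begin{array}{c|ccccccccc}
&G_{24}&G_{25}&G_{26}&G_{27}&G_{29}&G_{31}&G_{32}&G_{33}&G_{34}\\\hline
2n/\ell-1&13&7&13&29&19&29&19&17&41\\
d_\ell&11&7&13&25&17&29&19&15&37
\end{array}
\]
This proves that (c) and (d) are equivalent.

It remains to prove (2)(iii).
Suppose that $m_X\le3$ for all $X$ of codimension $2$.
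Then $\tilde S_\A$ is defined by the conditions that $f_H$ and $f_{H'}$ agree on $H\cap H'$ for adjacent $H,H'$.
Any function on the normalization that is constant on the fibers over $\tilde\A$ satisfies them.
So $\tilde\A$ is weakly normal.

If some $m_X\ge4$, then the ring in the proof of Lemma~\ref{loc} has dimension $2$ in degree $1$, while its normalization has dimension $m_X$ there.
So $\tilde\A$ is not weakly normal along $X$.

In the list (d), the condition $m_X\le3$ selects the types $ADE$.
Indeed $G(r,1,k)$ has a flat with $m_X=r+2$, the groups $G_{25},G_{26},G_{32}$ have flats with $m_X=4$, and $G_{31}$ has flats with $m_X=6$.
\end{proof}

\subsection{Embeddings}

\begin{proof}[Proof of Corollary~\ref{emb}]
Consider the $S$-linear map
\[
\Der(-\log\A)\to\prod_HS_H,\qquad\delta\mapsto\bigl((\delta(\alpha_H)/\alpha_H)|_H\bigr)_H.
\]
At a flat $X$ of codimension $2$, the logarithmic fields are generated by the constant fields tangent to $X$, the transverse Euler field, and a transverse field of degree $m_X-1$.
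Their images are $0$, $1$ and an element of degree $m_X-2$.
So the map takes values in $\tilde S_\A$.

Grade the source so that the map has degree zero.
It is then free on generators of degrees $d_j-1$.
The kernel consists of the fields with $\alpha_H^2\mid\delta(\alpha_H)$ for all $H$.
By Solomon and Terao \cite{ST98}, it is free on $\ell$ fields with coefficients of degree $h$, that is, of degree $h-1$ in our grading.

By Proposition~\ref{crit}, $\tilde S_\A$ has a free resolution with generators of degrees $d_\ell-d_j=d_{\ell+1-j}-1$ and $\ell$ relations of degree $d_\ell=h-1$.
So the image and $\tilde S_\A$ have the same Hilbert series, and they are equal.

The gradients of $p_1,\dots,p_\ell$ form a basis of $\Der(-\log\A)$.
As $p_j$ is even in the normal coordinate of $H$, its gradient maps to $(\p_H^2p_j|_H)_H$.
For $j=1$ this is a non-zero constant.
\end{proof}

\section{Jacobian matrices and discriminants}\label{s5}

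Let $W$ be a finite complex reflection group with quotient map $p=(p_1,\dots,p_\ell)$, ordered by degree, and put $R=S^W$.
Let $e_H$ be the order of the pointwise stabilizer of $H$.
The discriminant $D$ is a free divisor with reduced equation $\Delta=\prod_H\alpha_H^{e_H}\in R$, and its logarithmic vector fields lift to $V$ \cite[Ch.~6]{OT92}.
We have
\[
\coker J=(\Der_R\otimes_RS)/\Der_S,\qquad\coker K=\Der_R/\Der(-\log D)\cong J_D,
\]
where $J_D\subset R/(\Delta)$ is the Jacobian ideal.
Near a point $x$, the map $p$ is the quotient map of the stabilizer $W_x$ followed by a local isomorphism.

We use two results of Bessis \cite[Thm.~2.4, Lem.~2.7]{Bes15}.
If $W$ is irreducible and well generated, then $\Delta$ is monic of degree $\ell$ in $p_\ell$, up to a constant factor.
Moreover all stabilizers $W_x$ are well generated.

\begin{proof}[Proof of Theorem~\ref{jac}]
(c)$\Rightarrow$(b).
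The module $\coker K$ splits according to the factors of $W$, so we may assume that $W$ is irreducible.
Put $\Delta_\ell=\p\Delta/\p p_\ell$.
Since $\Delta$ is reduced and monic in $p_\ell$, the polynomial $\Delta_\ell$ is not identically zero on any $H$.
Its degree is $\frac{\ell-1}\ell\sum_He_H$.

Let $X\in\A^H$, and define $a_X$ as in Lemma~\ref{schur}, using the weights $e_H$.
We describe $D$ near a general point of $p(X)$, in terms of basic invariants $u,v$ of $W_X$ on $V/X$.
\begin{itemize}
\item If $m_X=2$, then $D=\{uv=0\}$, where $u=\alpha_H^{e_H}$ and $\deg v=a_X$.
Modulo $\Delta$ we have $\Delta_\ell=av+bu$ for some functions $a,b$.
\item If $m_X\ge3$, completing the square gives $D=\{v^2=u^k\}$ with $\deg v=a_X$.
Here $k\ge3$, since $W_X$ is not abelian.
Modulo $\Delta$ we have $\Delta_\ell=av+bu^{k-1}$, and $\deg u^{k-1}>a_X$.
\end{itemize}
In both cases $v|_H\ne0$.
So $\Delta_\ell|_H$ vanishes along $X$ to order at least $a_X$, with equality exactly if $a$ is a unit.
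By Lemma~\ref{schur}, $\sum_Xa_X=\deg\Delta_\ell$.
Hence equality holds for every $X$, and $\Delta_\ell|_H$ has no other zeros.

It follows that $J_D/\Delta_\ell=\OO_D$ at the smooth points of $D$.
If $m_X=2$, both $a$ and $b$ are units by symmetry, and $J_D/\Delta_\ell$ is the normalization of $\OO_D$.
If $m_X\ge3$, put $w=u^{k-1}/v$.
Then $w^2=u^{k-2}$, so $\OO_D+\OO_Dw$ is a local ring in which $a+bw$ is a unit, and
\[
J_D/\Delta_\ell=(\OO_D+\OO_Dw)/(a+bw)=\OO_D+\OO_Dw.
\]
So the fractional ideal $J_D/\Delta_\ell$ is a ring outside a subset of codimension $2$ in $D$.
Being maximal Cohen--Macaulay, it is a ring.

\medskip
(b)$\Rightarrow$(a).
Since logarithmic fields lift, $\coker J$ is a quotient of the algebra $\coker K\otimes_RS$.
At each prime $(\alpha_H)$ this algebra is a cyclic module, hence is generated by its unit, and so all its submodules are ideals.
These are the only associated primes of $\coker J$.
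Thus an element lies in the kernel of the quotient map as soon as it does so at these primes.
So the kernel is an ideal.

\medskip
(a)$\Rightarrow$(c).
By the Shephard--Todd classification, an irreducible group that is not well generated has rank $2$, or is $G(r,p,k)$ with $1<p<r$, or is $G_{31}$.
The last two have the point stabilizers $G(r,p,2)$ and $G(4,2,2)$ \cite[App.~C]{OT92}, which are not well generated either.
So it suffices to show that (a) forces every irreducible stabilizer $W_x$ of rank $2$ to be well generated.

Let $u,v$ be its basic invariants, with $\deg u\le\deg v$.
At $x$, the algebra $\coker J$ is minimally generated by two elements, which we may take to be $1$ and $w$.
There are two relations $a_i+b_iw=0$.
Multiplying them by $w$ and expressing $w^2$ in terms of $1$ and $w$ shows that $a_i\in(b_1,b_2)$; this is a case of the rank condition of \cite{MP89}.
So the first Fitting ideal needs only two generators.

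This ideal is generated by the partial derivatives of $u$ and $v$.
The two partial derivatives of $u$ have the lowest degree, and they are linearly independent because $W_x$ is irreducible.
So they generate the ideal, and $v=\xi(u)$ for a polynomial vector field $\xi$.
After averaging, $\xi$ is invariant.

Then $\xi$ and the Euler field descend to logarithmic fields along the discriminant of $W_x$.
Their determinant is
\[
(\deg u)\,u\,\xi(v)-(\deg v)\,v^2.
\]
It vanishes on the discriminant and contains the monomial $v^2$.
So the discriminant is a plane curve of multiplicity at most $2$, and the fundamental group of its complement is generated by two meridians.
Their images are reflections that generate $W_x$.
\end{proof}

\end{document}
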